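\documentclass[11pt,journal,onecolumn,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dof}{\mathrm{ACDoF}}
\newcommand{\dm}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Degrees of Freedom of Over-the-Air Computation over Gaussian Networks with Heterogeneous Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over-the-air computation (AirComp) is studied in a Gaussian network where each receiver demands its own weighted sum of the sources. For any number of single-antenna nodes, arbitrary fixed nonzero channel gains and arbitrary nonzero weights, the AirComp degrees of freedom (DoF) are shown to equal $1-\Theta(1/\kappa)$, with constants that depend only on the number of nodes. Here $\kappa$ is the size of the smallest integer polynomial that vanishes at the cross ratios of exactly one of the channel matrix and the weight matrix. For a generic channel of rank $m$ and generic weights of rank $r$, the exact value is found to be $m/(m+|m-r|)$. Thus almost every network computes almost every linear map with no loss of DoF, which linear codes cannot do. The first result is extended to smooth nonlinear targets. For the generic multiple-antenna network with two transmitters and two receivers, the AirComp DoF of almost every target equals the smallest link rank. This answers a question of Dong, Sun and Jafar.
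\end{abstract}

\section{Introduction}

\subsection{Over-the-Air Computation}

A wireless channel forms linear combinations of the signals sent into it. Over-the-air computation (AirComp) uses these combinations to evaluate functions of distributed data. The idea underlies computation codes \cite{NG07}, compute-and-forward \cite{NG11}, and the computation of nomographic functions, which are sums with pre- and postprocessing \cite{GBS}. See \cite{SY} for a survey.

A network with $S$ transmitters and $R$ receivers multiplies its input vector by an $R\times S$ matrix $\m H$ chosen by nature. An application, such as a step of weighted consensus or a layer of a distributed neural network, needs multiplication by a different matrix $\m A$. This paper determines the cost of the mismatch.

\subsection{A Degrees of Freedom Perspective}

Dong, Sun and Jafar \cite{DSJ} measure the cost by the AirComp degrees of freedom (DoF). This is the number of computations per channel use that can be performed with mean-squared error (MSE) of the order of the noise variance. With single antennas it is at most $1$. A lone receiver attains $1$, because each transmitter can replace its channel gain by the desired weight.

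With two receivers this replacement is no longer possible. When two receivers demand the same sum of two sources, the generic value is $2/3$ in the single-input single-output (SISO) setting \cite{DSJ}. In the multiple-input multiple-output (MIMO) setting, with $M_1,M_2$ transmit and $N_1,N_2$ receive antennas, it is
\begin{align}\label{eq:dsj}
\min\{M_1,M_2,N_1,N_2,\tfrac13\max\{M_1+M_2,N_1+N_2\}\}.
\end{align}

\subsection{AirComp for Heterogeneous Targets}

It is observed in \cite{DSJ} that \eqref{eq:dsj} remains achievable when the receivers demand different weighted sums. Whether more is then possible is left open.

The following example suggests that the answer depends on arithmetic. Ignore noise, and let the receivers observe $x_1+x_2$ and $x_1+hx_2$ with $h$ transcendental. Suppose they demand $s_1+s_2$ and $s_1+cs_2$, where $c$ is a large integer. Expand $s_i$ in base $c$, so that up to scaling and truncation $s_i=p_i(c)$ for a polynomial $p_i(t)$ whose coefficients are digits. If Tx-$i$ sends $p_i(h)$, the receivers obtain the values at $t=h$ of $p_1+p_2$ and $p_1+tp_2$. These values identify the two polynomials, and evaluation at $t=c$ gives the two targets. A sum of two digits occupies one more bit than a digit, which suggests a loss of about $1/\log_2c$. We show that a loss of this order is achievable and unavoidable, and we identify the quantity that replaces $\log_2c$ in general.

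\subsection{Summary of Results}

Let $\kappa$ be the size, measured as degree plus logarithmic coefficient norm, of the smallest integer polynomial that distinguishes the cross ratios of $\m H$ from those of $\m A$. For a SISO network of any size we prove (Theorem~\ref{thm:main})
\begin{align*}
\frac{1}{50RS\,\kappa}\ \le\ 1-\dof\ \le\ \frac{60R^2S^3}{\kappa}.
\end{align*}
No genericity is assumed, and the converse covers all block codes. For a generic channel of rank $m$ and a generic target of rank $r$, we obtain the exact value $m/(m+|m-r|)$ (Theorem~\ref{thm:rank}). On a full-rank channel, receivers with independent demands are therefore easier to serve than receivers with a common demand. Theorem~\ref{thm:nonlin} extends the first result to smooth nonlinear targets. Theorem~\ref{thm:mimo} returns to the MIMO network of \cite{DSJ}, with arbitrary link ranks, and shows that the last term of \eqref{eq:dsj} disappears for almost every target.

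\subsection{Related Work on Alignment and Arithmetic}

Suh, Goela and Gastpar \cite{SGG} study a common sum in deterministic networks. The converse of Theorem~\ref{thm:rank} adapts their dimension count and that of \cite{DSJ}. Niesen and Whiting \cite{NW} show that compute-and-forward has full DoF on almost every channel when the code designer may choose the functions of the messages. Here the functions are prescribed and the sources are continuous.

Our scheme uses the monomial alignment of \cite{CJ,MGMK}. Decoding a polynomial in the channel gains and evaluating it at other gains is the idea of aligned network diagonalization, due to Shomorony and Avestimehr \cite{SA}. We combine it with Ruzsa's covering argument \cite{TV} to handle continuous sources and arbitrary algebraic relations. Theorem~\ref{thm:rank} also combines several channel states, as in ergodic alignment \cite{NGJV}, by means of interpolation, as in polynomial codes \cite{YMA}.

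Arithmetic effects on the DoF of interference channels are established in \cite{EO,WSV,SB}. In particular, \cite{WSV} uses entropy inequalities that are logarithmic in the size of integer coefficients. For a finite-field computation problem with separate links, Sun \cite{Sun} shows that capacity depends on the arithmetic of a cross ratio, using the Frobenius map and the Pl\"unnecke--Ruzsa inequality. Our converse needs a bound that is linear in the size of a polynomial, although the polynomial may have far more terms than its size. Lemma~\ref{lem:growth} supplies it. Its proof applies the minimization argument of Petridis \cite{Pet} to conditional entropies. Minimization and conditioning are also combined in \cite{GGMT}. We use quantized versions of standard sumset entropy inequalities \cite{Tao,MO}. The dichotomy in Theorem~\ref{thm:nonlin} resembles that of Elekes and R\'onyai \cite{ER}.

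\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$. The field $\F$ is $\mathbb R$ or $\mathbb C$, its real dimension is $\beta\in\{1,2\}$, and $\B=\{x\in\F:|x|\le1\}$. For vectors, $u\cdot v=\sum_lu_lv_l$. For a polynomial $P$, $\deg P$ is the total degree and $\|P\|_1$ is the sum of the absolute values of the coefficients. Constants in $O(\cdot)$, and positive constants denoted $c_0$, may depend on the channel, the targets and the block lengths, but not on the signal-to-noise ratio (SNR).

\section{Problem Formulation}

There are $S\ge2$ transmitters and $R\ge2$ receivers. In the SISO setting, at channel use $\nu$, Rx-$j$ observes
\begin{align}
y_j(\nu)=\sum_{i=1}^Sh_{ji}(\nu)x_i(\nu)+z_j(\nu).
\end{align}
The entries of $\m H(\nu)=[h_{ji}(\nu)]\in\F^{R\times S}$ are nonzero, and all nodes know $\mathscr H=\{\m H(\nu)\}$. The noises are independent Gaussians of variance $\delta^2=1/\rho$, where $\rho$ is the SNR. Each transmitter has unit average power. The model of \cite{DSJ} has $\F=\mathbb C$.

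Tx-$i$ holds an i.i.d.\ sequence $s_i(1),s_i(2),\ldots$, independent of the other sequences. Rx-$j$ demands $f_j(s_1(k),\ldots,s_S(k))$ for each $k$. Except in Theorem~\ref{thm:nonlin}, the sources are Gaussian and $f_j=\sum_ia_{ji}s_i$, where the target matrix $\m A=[a_{ji}]\in\F^{R\times S}$ has nonzero entries.

\begin{definition}[AirComp DoF \cite{DSJ}]
A $(K,N)$ code has an encoder at each transmitter, mapping $K$ source symbols to $N$ channel inputs, and a decoder $\mathcal D_j$ at each receiver, mapping $N$ outputs to estimates of its $K$ target values. The pair $(K,N)$ is \emph{feasible} if there are $(K,N)$ codes, one for each $\rho$, with total MSE $O(1/\rho)$ as $\rho\to\infty$. The supremum of $K/N$ over feasible pairs is denoted by $\dof$.
\end{definition}

Nodes can scale the rows and columns of a matrix locally. The invariants of these scalings are the \emph{cross ratios}
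\begin{align}
\chi_{ji}(\m A)=\frac{a_{11}a_{ji}}{a_{1i}a_{j1}}.
\end{align}
They equal $1$ if $i=1$ or $j=1$, and there are $d=(R-1)(S-1)$ others. For an integer polynomial $P$ in $d$ variables $t_{ji}$, $i,j\ge2$, let $P(\m A)$ denote its value at $t_{ji}=\chi_{ji}(\m A)$.

\begin{definition}[Separation Size]
The \emph{size} of a nonzero integer polynomial $P$ is $\deg P+\log_2\|P\|_1$. It \emph{separates} $\m G$ and $\m A$ if exactly one of $P(\m G)$ and $P(\m A)$ is zero. The least size of a separating polynomial is $\kappa(\m G,\m A)$. If there is none, then $\kappa(\m G,\m A)=\infty$ and the matrices are called \emph{conjugate}.
\end{definition}

Constants and monomials never separate, so a separating polynomial has degree at least $1$ and size at least $2$. A channel $\mathscr H$ has \emph{fixed type} if all $\m H(\nu)$ are conjugate. Then $\kappa(\m H(\nu),\m A)$ does not depend on $\nu$ and is written $\kappa(\mathscr H,\m A)$. Every time-invariant channel has fixed type.

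\begin{definition}[Generic Matrix]
Let $1\le m\le\min\{R,S\}$. A matrix is \emph{generic of rank $m$} if it is conjugate to a product $\m B\m C$, where the entries of $\m B\in\F^{R\times m}$ and $\m C\in\F^{m\times S}$ are jointly algebraically independent over $\mathbb Q$.
\end{definition}

An integer polynomial vanishes at such a product exactly when it vanishes identically in $\m B,\m C$. Hence any two generic matrices of rank $m$ are conjugate. Up to nonzero factors, minors are polynomials in the cross ratios, so these matrices have rank $m$ and all their $m\times m$ minors are nonzero. A product of factors with independent continuously distributed entries is almost surely generic. A matrix that itself has such entries is almost surely generic of rank $\min\{R,S\}$, since every matrix factors with that inner dimension. In particular, i.i.d.\ continuous fading has fixed type almost surely.

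\section{Results}

\subsection{Single-Input Single-Output (SISO) Setting}

\begin{theorem}\label{thm:main}
For every channel $\mathscr H$ of fixed type and every target $\m A$, with $\kappa=\kappa(\mathscr H,\m A)$,
\begin{align}\label{eq:main}
\frac{1}{50RS\,\kappa}\ \le\ 1-\dof\ \le\ \frac{60R^2S^3}{\kappa}.
\end{align}
In particular, $\dof=1$ if and only if the channel and the target are conjugate.
\end{theorem}

The proof is given in Section~\ref{sec:main}. The next corollary includes weights of finite precision.

\begin{corollary}\label{cor:precision}
Let every $\m H(\nu)$ be generic of rank $\min\{R,S\}$.
\begin{enumerate}
\item $\dof=1$ if and only if the $d$ cross ratios of $\m A$ are algebraically independent. This holds for almost every $\m A$.
\item If the weights are independent and uniform on $[2^b]$, then $\dof\to1$ in probability as $b\to\infty$.
\item If $R=S=2$ and $\chi_{22}(\m A)=p/q$ in lowest terms, then $1-\dof$ lies between two positive absolute constant multiples of $1/\log(|p|+|q|)$.
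\end{enumerate}
\end{corollary}

\begin{proof}
The separating polynomials are the nonzero $P$ with $P(\m A)=0$, which gives 1). Only finitely many polynomials have size below a given bound. By the Schwartz--Zippel lemma each vanishes with probability tending to zero, which gives 2). In 3), Gauss's lemma shows that $qt-p$ divides $P$ over $\mathbb Z$. The highest and lowest nonzero coefficients of $P$ are then multiples of $q$ and $p$, so $\kappa=1+\log_2(|p|+|q|)$.
\end{proof}

For generic matrices of any two ranks, the value can be found exactly.

\begin{theorem}\label{thm:rank}
If every $\m H(\nu)$ is generic of rank $m$ and $\m A$ is generic of rank $r$, then
\begin{align}
\dof=\frac{m}{m+|m-r|}.
\end{align}
\end{theorem}

The proof is given in Section~\ref{sec:rank}. The common sum is the endpoint $r=1$, where the formula agrees with the upper bound stated in \cite{DSJ}. Heterogeneous targets correspond to $r\ge2$.

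\begin{remark}
Nonlinear coding is necessary. An $\F$-linear code that computes $\m A$ over gains $h_{ji}$ also computes the common sum over gains $h_{ji}/a_{ji}$. This is the scaling argument of \cite{DSJ} in reverse. For fixed $\m A$ and independent continuously distributed gains, linear codes therefore achieve at most $m/(2m-1)\le2/3$ almost surely, where $m=\min\{R,S\}$.
\end{remark}

For nonlinear targets, let the sources be uniform on $\B$. Call $f_1,\ldots,f_R$ \emph{regular} if they are continuously differentiable near $\B^S$ (holomorphic if $\F=\mathbb C$) and no partial derivative $\partial_if_j$ vanishes on $\B^S$. Call them \emph{jointly nomographic with weights $\m A$} if every point has a neighborhood in $\B^S$ on which
\begin{align}\label{eq:nomo}
f_j(s)=\psi_j\Big(\sum_ia_{ji}\phi_i(s_i)\Big),\qquad j\in[R].
\end{align}
Here the $\phi_i$ are fixed functions, continuously differentiable in the same sense, with nonzero derivative on $\B$. The $\psi_j$ are bi-Lipschitz and may depend on the neighborhood.

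\begin{theorem}\label{thm:nonlin}
Consider regular targets and a channel of fixed type. If the targets are jointly nomographic with weights $\m A$, then \eqref{eq:main} holds. If they are not jointly nomographic, then $\dof\le3/4$.
\end{theorem}

Thus $1-\dof$ is determined within a factor depending only on $R,S$ for all regular targets. The proof is given in Section~\ref{sec:nonlin}.

\subsection{Multiple-Input Multiple-Output (MIMO) Setting}

Let $R=S=2$ and $\F=\mathbb C$, with $M_i$ antennas at Tx-$i$ and $N_j$ at Rx-$j$. Following the rank-deficient model proposed in \cite{DSJ}, each link $\m H_{ji}(\nu)$ is a product of an $N_j\times r_{ji}$ and an $r_{ji}\times M_i$ matrix, where $1\le r_{ji}\le\min\{M_i,N_j\}$. All entries of the factors are independent and continuously distributed. A full-rank link may instead have such entries itself. The channel may be time-invariant or i.i.d.\ over time.

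\begin{theorem}\label{thm:mimo}
Let $M=\min_{i,j}r_{ji}$. Let $\kappa$ be the least size of a nonzero integer polynomial with root $\chi_{22}(\m A)$, with $\kappa=\infty$ if this number is transcendental. Almost surely,
\begin{align}
(1-1920/\kappa)\,M\ \le\ \dof\ \le\ M.
\end{align}
\end{theorem}

With full-rank links and a transcendental cross ratio, $\dof=\min\{M_1,M_2,N_1,N_2\}$. This exceeds \eqref{eq:dsj} whenever the last term there is the unique minimum. In that case rational cross ratios with $|p|+|q|$ large enough also give more than \eqref{eq:dsj}. The proof is given in Section~\ref{sec:mimo}.

\section{SISO Network: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof of Achievability}\label{sec:ach}

Put $\Gamma=\ln(1/\delta)$. The following lemma lets one use of a network $\m G$ act as one use of $\m A$, provided each transmitter also announces a short offset.

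\begin{lemma}[Emulation]\label{lem:emul}
Let $J\in\mathbb N$ and $\kappa(\m G,\m A)\ge60R^2S^2J$. For all sufficiently small $\delta$, each Tx-$i$ can map any $u_i\in\Gamma\B$ to an input $x_i\in\B$ and an offset $o_i$, taken from a fixed set of at most $\delta^{-\beta/(2J)}$ elements, so that the following holds. From $o_1,\ldots,o_S$ and any $y$ with $|y-\sum_ig_{ji}x_i|\le\Gamma\delta$, Rx-$j$ can compute $\sum_ia_{ji}u_i$ with error at most $\delta$.
\end{lemma}

\begin{proof}
Scale rows and columns so that the entries of $\m G$ and $\m A$ are their cross ratios. For these matrices we will allow $|u_i|\le\Gamma^2$ and a perturbation of $\Gamma^2\delta$, and obtain $|x_i|=O(1/\Gamma)$ and error $O(\delta/\Gamma)$. The spare factors of $\Gamma$ absorb the scalings. Set $\gamma=1/(6J)$ and $n=6RSJ$, and let $t_{ji}=1$ if $i=1$ or $j=1$.

\emph{Step 1 (digits).} Let $\cP_k$ consist of the integer polynomials with degree at most $k$ in each variable and coefficients at most $(2S)^k$ in absolute value. Then
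\begin{align}\label{eq:closure}
\cP_k-\cP_k\subseteq\cP_{k+1},\qquad \sum_{i=1}^St_{ji}(\cP_k-\cP_k)\subseteq\cP_{k+1}.
\end{align}
For $k\ge1$, a nonzero member of $\cP_k$ has size at most $dk+d\log_2(k+1)+k\log_2(2S)<2RSk$. So no member of $\cP_{5n}$ separates $\m G$ and $\m A$. For $k<5n$, two members of $\cP_k$ therefore agree at $\m G$ if and only if they agree at $\m A$. Let $v_k\ge2$ be the number of values that $\cP_k$ takes at either matrix.

Split each exponent into two parts of size at most $2n$, and write each coefficient with two digits in base $(2S)^{2n}$. This expresses every member of $\cP_{4n}$ as a combination of $2^{d+1}$ members of $\cP_{2n}$ with fixed multipliers. Hence $\log v_{4n}\le2^{d+1}\log v_{2n}$. Among the $n$ indices $2n,2n+2,\ldots,4n-2$ we can thus fix $k$ such that
\begin{align}\label{eq:folner}
\log v_k\ge2^{-(d+1)/n}\log v_{k+2}\ge(1-\gamma)\log v_{k+2}.
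\end{align}

\emph{Step 2 (directions).} Let $L$ be the largest integer with $v_{k+2}^L\le\delta^{-\beta(1-\gamma)}$. Then $L=O(\Gamma)$, and \eqref{eq:folner} gives $v_k^L\ge c_0\delta^{-\beta(1-2\gamma)}$. Put $\tau=\delta^{1-\gamma/2}$ and draw $\omega$ uniformly from $\B^L$.

Consider the nonzero vectors $e$ of the form $p(\m G)$ or $p(\m A)$ with $p\in\cP_{k+2}^L$. There are at most $2v_{k+2}^L$ of them. Their entries lie in a finite set independent of $\delta$, so conditioning on all but one suitable coordinate of $\omega$ gives $\Pr(|\omega\cdot e|\le\tau)=O(\tau^\beta)$. The union bound is $O(\delta^{\beta\gamma/2})<1$. Fix $\omega$ with
\begin{align}\label{eq:sep}
|\omega\cdot e|>\tau\quad\text{for all these } e.
\end{align}

\emph{Step 3 (source representation).} By \eqref{eq:sep}, the set $Q=\{\omega\cdot p(\m A):p\in\cP_k^L\}$ has $v_k^L$ points at mutual distance more than $\tau$. Each has modulus $O(\Gamma)$. Let $Q^+=Q+(\delta/\Gamma)\B$. Choose a maximal set $\mathcal O\subset\Gamma^2\B$ for which the translates $o+Q^+$, $o\in\mathcal O$, are disjoint. Comparing volumes,
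\begin{align}
|\mathcal O|\le\frac{O(\Gamma^{2\beta})}{v_k^L(\delta/\Gamma)^\beta}
=O(\Gamma^{3\beta}\delta^{-2\beta\gamma})\le\delta^{-3\beta\gamma}=\delta^{-\beta/(2J)}.
\end{align}
By maximality, $u_i+Q^+$ meets one of these translates. Thus there are $o_i\in\mathcal O$ and $p_i\in(\cP_k-\cP_k)^L$ such that
\begin{align}\label{eq:repr}
|u_i-o_i-\omega\cdot p_i(\m A)|\le2\delta/\Gamma.
\end{align}
Tx-$i$ takes the first such pair in a fixed ordering.

\emph{Step 4 (transmission).} Tx-$i$ sends $x_i=\Gamma^{-2}\omega\cdot p_i(\m G)=O(1/\Gamma)$. Let $q_j=\sum_it_{ji}p_i$, which lies in $\cP_{k+1}^L$ by \eqref{eq:closure}. Then $\Gamma^2y$ is within $\Gamma^4\delta<\tau/2$ of $\omega\cdot q_j(\m G)$. By \eqref{eq:closure} and \eqref{eq:sep}, it identifies the vector $q_j(\m G)$. By Step~1, this vector identifies $q_j(\m A)=\sum_ia_{ji}p_i(\m A)$. Rx-$j$ outputs $\sum_ia_{ji}o_i+\omega\cdot q_j(\m A)$, whose error is $O(\delta/\Gamma)$ by \eqref{eq:repr}.
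\end{proof}

Now let $K\ge1$ satisfy $60R^2S^2K\le\kappa$. In channel use $\nu\in[K]$, apply Lemma~\ref{lem:emul} with $J=K$, $\m G=\m H(\nu)$ and $u_i=s_i(\nu)$. A source symbol outside $\Gamma\B$ is replaced by zero. In channel use $K+i$, only Tx-$i$ is active and it broadcasts its $K$ offsets. These have at most $\delta^{-\beta/2}$ joint values, so they fit in a constellation in $\B$ with minimum distance $c_0\delta^{1/2}$. Each receiver projects its final estimates onto $\Gamma^2\B$.

Outside an event of probability $O(e^{-c_0\Gamma^2})$, every source symbol is at most $\Gamma$ and every noise sample is at most $\Gamma\delta$ in modulus. All offsets are then decoded correctly and all errors are at most $\delta$. By the Cauchy--Schwarz inequality, the exceptional event contributes $o(\delta^2)$ to the MSE. Hence $(K,K+S)$ is feasible.

If $\kappa=\infty$, let $K\to\infty$. Otherwise $K=\lfloor\kappa/(60R^2S^2)\rfloor$ gives $1-\dof\le S/(K+S)\le60R^2S^3/\kappa$. This bound also holds trivially when $K=0$.

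\subsection{Proof of Converse}\label{sec:conv}

We measure signals at the resolution of the noise. For a random vector $U$, let $U_\delta$ be obtained by rounding each real coordinate down to a multiple of $\delta$. Its \emph{dimension} is
\begin{align}
\dm U=\frac{H(U_\delta)}{\beta\log(1/\delta)}.
\end{align}
Define $\dm{U|V}$ in the same way from $H(U_\delta|V_\delta)$. We also condition on \emph{side information} $W$, meaning a countably valued random variable, which is not quantized. The symbols $\lesssim$ and $\approx$ ignore additive terms $O(1/\Gamma)$, uniformly in the side information. We say that $V$ \emph{determines} $U$ if $\dm{U|V}\approx0$. This relation is transitive.

For a given code, let $X_i$ be the codeword of Tx-$i$, let $Y_j$ be the \emph{noiseless} output block of Rx-$j$, and let $F_j$ be its block of target values.

\begin{lemma}[Dimension Bounds]\label{lem:dim}
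All vectors below have a fixed number of coordinates and second moment $O(1)$.
\begin{enumerate}
\item[(a)] If $U\in\F^n$, then $\dm U\lesssim n$. If $U$ has density $O(1)$, then $\dm U\approx n$.
\item[(b)] $V$ determines every function of $V$ with Lipschitz constant $O(1)$.
\item[(c)] For independent $U,V,V'$, we have $\dm V\lesssim\dm{U+V}$ and
\begin{align}\label{eq:ruzsa}
\max\{\dm{U+V+V'},\dm{V+V'},\dm{V-V'}\}\lesssim\dm{U+V}+\dm{U+V'}-\dm U.
\end{align}
\item[(d)] For codes with MSE $O(\delta^2)$, $Y_j$ determines $F_j$. This remains true, and the codewords keep second moment $O(1)$, if the source density is replaced by a density that is at most a constant times as large.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:dim}. The main tool is the next lemma, proved in Appendix~\ref{app:growth}.

\begin{lemma}[Growth Bound]\label{lem:growth}
Let $T=(T_1,\ldots,T_d)$ be fixed commuting invertible matrices. For a random vector $Z$ with second moment $O(1)$ and independent copies $Z^{(l)}$, put
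\begin{align}
\cL Z=Z^{(1)}+Z^{(2)}-Z^{(3)}+\sum_{l=1}^dT_lZ^{(l+3)}.
\end{align}
Suppose $\dm{\cL Z}\lesssim(1+\eta)\dm Z$ for a fixed $\eta>0$. Then there is side information $W$ with $\dm{Z|W}\gtrsim\frac12\dm Z$ such that, for each fixed nonconstant integer polynomial $P$ of size $\sigma$,
\begin{align}\label{eq:growth}
\dm{Z+P(T)Z'\,|\,W,W'}\lesssim\tfrac98(1+2\eta)^{2\sigma+6}\dm{Z|W}.
\end{align}
Here $(Z',W')$ is an independent copy of $(Z,W)$.
\end{lemma}

Let $(K,N)$ be feasible and let $u_i\in\F^K$ be the source block of Tx-$i$. We use only the following facts: the pairs $(X_i,u_i)$ are independent with bounded second moments, each $u_i$ has bounded density, and
\begin{align}\label{eq:decode}
Y_j\text{ determines }\textstyle\sum_ia_{ji}u_i.
\end{align}
Together with the pairs $(X_l,u_l)$, $l\ne i$, the codeword $X_i$ determines $Y_1$ and hence $u_i$. Those pairs are independent of $(X_i,u_i)$, so
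\begin{align}\label{eq:basic}
\dm{u_i|X_i}\approx0,\qquad K\lesssim\dm{X_i}\lesssim N.
\end{align}
Thus $K\le N$, which settles $\kappa=\infty$. For finite $\kappa$, suppose for a contradiction that
\begin{align}\label{eq:gap}
N-K\le g,\qquad g=\frac{K}{50(d+2)\kappa}.
\end{align}

\emph{Step 1 (the code is almost invariant).} Join each codeword to its source block, and let each channel cross ratio act together with the corresponding target cross ratio:
\begin{align}
Z_i&=\big(h_{1i}(1)X_i(1),\ldots,h_{1i}(N)X_i(N),\ a_{1i}u_i\big)\in\F^{N+K},\\
T_{ji}&=\diag\big(\chi_{ji}(\m H(1)),\ldots,\chi_{ji}(\m H(N)),\ \chi_{ji}(\m A)\m I_K\big).
\end{align}
By \eqref{eq:basic}, $K\lesssim\dm{Z_i}\lesssim N$. The sum $\sum_iT_{ji}Z_i$ is an invertible coordinatewise scaling of $(Y_j,\sum_ia_{ji}u_i)$, so its dimension is $\lesssim N$ by \eqref{eq:decode}. Dropping independent summands gives
\begin{align}
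\dm{Z_1+T_{ji}Z_i}\lesssim N,\qquad j\in[R],\ i\ge2.
\end{align}
Note that $T_{1i}=\m I$. Let $Z=Z_1$, and let $Z'$ be a copy independent of all the $Z_i$. Apply \eqref{eq:ruzsa} with $U=T_{ji}Z_i$, $V=Z$ and $V'=T_{ji}Z'$ to obtain
\begin{align}
\dm{Z\pm T_{ji}Z'}\lesssim2N-K\lesssim\dm Z+2g.
\end{align}
Take $T=(T_{ji})_{i,j\ge2}$. By repeated use of the first bound in \eqref{eq:ruzsa}, with $U=Z^{(1)}$, each of the other $d+2$ terms of $\cL Z$ adds at most $2g$ to the dimension. Therefore
\begin{align}
\dm{\cL Z}\lesssim\dm Z+2(d+2)g\lesssim(1+\eta)\dm Z,\qquad \eta=\frac1{25\kappa}.
\end{align}
Let $W$ be given by Lemma~\ref{lem:growth}, and put $\zeta=\dm{Z|W}\gtrsim K/2$. Let $P$ be a separating polynomial of size $\kappa$. Since $2\kappa+6\le5\kappa$,
\begin{align}\label{eq:up}
\dm{Z+P(T)Z'|W,W'}\lesssim\tfrac98e^{2/5}\zeta\le1.7\,\zeta.
\end{align}

\emph{Step 2 (a separating polynomial doubles the dimension).} Write $Z=(X,u)$ for its two scaled parts. The channel has fixed type, so $P(T)$ is zero on one part and invertible on the other. Hence $Z+P(T)Z'$ equals $(X+\Lambda X',u)$ or $(X,u+\Lambda u')$, where $\Lambda$ is fixed and invertible. Apply the chain rule with the unchanged part first, and condition the other part on all of $Z$. In both cases,
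\begin{align}
\dm{Z+P(T)Z'|W,W'}\gtrsim\dm{X|W}+\dm{u|W}.
\end{align}
We have $\dm{u|X}\approx0$ and $\dm{X|u}=\dm Z-\dm u\lesssim g$. Conditioning on $W$ cannot increase either quantity, so $\dm{X|W}\approx\zeta$ and $\dm{u|W}\gtrsim\zeta-g$. As $g\le K/8\lesssim\zeta/4$, we obtain
\begin{align}
\dm{Z+P(T)Z'|W,W'}\gtrsim1.75\,\zeta.
\end{align}
Since $\zeta\gtrsim K/2$, this contradicts \eqref{eq:up} for small $\delta$.

Thus \eqref{eq:gap} fails for every feasible pair. Using $d+2\le RS-1$,
\begin{align}
1-\frac KN>\frac1{50(d+2)\kappa+1}\ge\frac1{50RS\,\kappa},
\end{align}
and the converse follows.

\section{SISO Generic Network: Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

\subsection{Proof of Achievability}

We construct a polynomial curve of matrices that passes through conjugates of both the channel and the target. Put $e=|m-r|$ and $n=\max\{m,r\}$. For $l\in[n]$, let $I_l\subset[n]$ consist of the $e$ cyclically consecutive elements following $l$, and let $\pi_l(t)=\prod_{k\in I_l}(t-k)$. Choose $\m B\in\F^{R\times n}$ and $\m C\in\F^{n\times S}$ with jointly algebraically independent entries, and define
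\begin{align}
\m G(t)=\m B\,\diag(\pi_1(t),\ldots,\pi_n(t))\,\m C.
\end{align}
Each $k\in[n]$ lies in exactly $e$ of the sets $I_l$, so $\m G(k)$ is generic of rank $n-e=\min\{m,r\}$. For integers $k>n$, it is generic of rank $n$.

If $m\ge r$, let $\mathcal T=[n]$ and let $\mathcal C$ consist of the next $m+e$ integers. If $m<r$, let $\mathcal C=[n]$ and let $\mathcal T$ consist of the next $m$ integers. In both cases $|\mathcal T|=m$ and $|\mathcal C|=m+e$. Moreover, $\m G(k)$ is conjugate to $\m A$ for $k\in\mathcal T$, and to every $\m H(\nu)$ for $k\in\mathcal C$.

One round performs $m$ computations, indexed by $\mathcal T$, as follows.
\begin{enumerate}
\item For $k\in\mathcal T$, Tx-$i$ applies the encoder of Lemma~\ref{lem:emul}, with network $\m G(k)$ and target $\m A$, to its source symbol. Call the resulting input $w_i(k)\in\B$.
\item Tx-$i$ interpolates these values by a polynomial $w_i(t)$ of degree less than $m$. Its values on $\mathcal C$ are $O(1)$.
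\item One physical channel use $\nu$ is spent on each $k\in\mathcal C$. Lemma~\ref{lem:emul} is applied with network $\m H(\nu)$, target $\m G(k)$ and $u_i=w_i(k)$.
\end{enumerate}
Given the offsets, Rx-$j$ learns the polynomial $\sum_ig_{ji}(t)w_i(t)$ at the $m+e$ points of $\mathcal C$, within $\delta$. This polynomial has degree less than $m+e$. Interpolation therefore gives its values on $\mathcal T$ within $O(\delta)\le\Gamma\delta$. These values are the observations required by the decoders for item~1), which return the $m$ targets within $\delta$.

Run $b$ rounds, using Lemma~\ref{lem:emul} with $J=b(2m+e)$ throughout. Each transmitter produces $J$ offsets, which fit in one further channel use. The error analysis of Section~\ref{sec:ach} shows that $(bm,\,b(m+e)+S)$ is feasible. Letting $b\to\infty$ gives $m/(m+e)$.

\subsection{Proof of Converse}

Suppose $m\le r$. The outputs $(Y_j)_j$ lie in a fixed subspace of dimension $mN$. They determine $(F_j)_j$, which has dimension $\approx rK$. Hence $K/N\le m/r$.

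Suppose $m>r$, and retain only the first $m$ transmitters and receivers. Let $Y'_j$ and $F'_j$ be the contributions of these transmitters to $Y_j$ and $F_j$. The other pairs $(X_i,u_i)$ are independent of the retained ones, so $Y'_j$ determines $F'_j$. The retained channel matrices are invertible. By \eqref{eq:basic}, $Y'=(Y'_j)_{j\le m}$ therefore determines $u_1,\ldots,u_m$. Also $\dm{F'_j}\approx K$, and $F'=(F'_j)_{j\le m}$ has dimension $\lesssim rK$. Consequently
\begin{align}
mN&\gtrsim\sum_{j\le m}\dm{Y'_j}\approx\sum_{j\le m}\big(\dm{F'_j}+\dm{Y'_j|F'_j}\big)\notag\\
&\gtrsim mK+\dm{Y'|F'}\gtrsim mK+\dm{u_1,\ldots,u_m|F'}\gtrsim(2m-r)K.
\end{align}
Thus $K/N\le m/(2m-r)$, as required.

\section{Nonlinear Targets: Proof of Theorem~\ref{thm:nonlin}}\label{sec:nonlin}

\subsection{Proof of Achievability}

Suppose \eqref{eq:nomo} holds. By compactness, $\B$ can be partitioned into finitely many cells so that each product of cells lies in one neighborhood where \eqref{eq:nomo} is valid. Run the scheme of Section~\ref{sec:ach} on $u_i=\phi_i(s_i)$, and append the cell numbers to the offsets. This enlarges the offset constellation by a constant factor only. Rx-$j$ applies a Lipschitz extension of the appropriate $\psi_j$ to its estimate of $\sum_ia_{ji}u_i$. The MSE remains $O(\delta^2)$.

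\subsection{Proof of Converse}

Suppose first that \eqref{eq:nomo} holds. Restrict all source symbols to a small ball about the origin, and let $u_i$ be the block of values $\phi_i(s_i)$. It has bounded density. Lemma~\ref{lem:dim}(d) and the Lipschitz inverse of $\psi_j$ give \eqref{eq:decode}, so Section~\ref{sec:conv} applies.

It remains to show that regular targets are jointly nomographic whenever some feasible pair has $4K>3N$. Fix a transmitter $i$ and two interior values $\alpha_1,\alpha_2$ of $s_i$. For $q=1,2$, choose a receiver $j_q$, a transmitter $l_q\ne i$, and an interior value $b_q\in\B^{S-1}$ of the sources other than $s_i$. Define
\begin{align}
c_{pq}=\frac{\partial_if_{j_q}}{\partial_{l_q}f_{j_q}}(\alpha_p,b_q),\qquad p,q\in\{1,2\}.
\end{align}
We claim that
\begin{align}\label{eq:rect}
c_{11}c_{22}=c_{12}c_{21}.
\end{align}

Regard the four values $f_{j_q}(\alpha_p,b_q)$ as functions of four variables: $\alpha_1$, $\alpha_2$, coordinate $l_1$ of $b_1$, and coordinate $l_2$ of $b_2$. The other coordinates of $b_1,b_2$ are parameters. Up to nonzero row factors, the Jacobian determinant is $c_{11}c_{22}-c_{12}c_{21}$. If \eqref{eq:rect} fails, the inverse function theorem shows that on small balls the four variables are Lipschitz functions of the four values and the parameters.

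For each variable and each parameter, draw an independent block of $K$ symbols uniformly from its ball, and encode it with the encoder of its transmitter. Let $Y_{pq}$ be the noiseless output of Rx-$j_q$ for the blocks belonging to $\alpha_p$ and $b_q$. By Lemma~\ref{lem:dim}(d), each $Y_{pq}$ determines its target block. With the parameter blocks, the four outputs thus determine the four variable blocks. The latter are independent of the parameters, so $\dm{(Y_{pq})_{p,q}}\gtrsim4K$.

On the other hand, $Y_{11}-Y_{21}$ and $Y_{12}-Y_{22}$ are invertible linear images of the same difference of two codewords of Tx-$i$. Three of the outputs therefore determine the fourth, and $\dm{(Y_{pq})_{p,q}}\lesssim3N$. This contradiction proves \eqref{eq:rect}.

Write $\theta^j_{il}=\partial_if_j/\partial_lf_j$. Taking $\alpha_2=0$ in \eqref{eq:rect} shows that $\theta^j_{il}(s)/\theta^j_{il}(s|_{s_i=0})$ depends on neither $j$, nor $l$, nor the coordinates other than $s_i$. Call this nonvanishing function $\xi_i(s_i)$. Then $\theta^j_{il}(s)\xi_l(s_l)/\xi_i(s_i)$ is independent of $s_i$. It is independent of $s_l$ because $\theta^j_{il}=1/\theta^j_{li}$, and of any third coordinate $s_k$ because $\theta^j_{il}=\theta^j_{kl}/\theta^j_{ki}$. It therefore equals its value at the origin. With $a_{ji}=\partial_if_j(0)$, we obtain
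\begin{align}\label{eq:grad}
\partial_if_j(s)=\mu_j(s)\,a_{ji}\,\xi_i(s_i)
\end{align}
for continuous nonvanishing functions $\mu_j$. The identity extends to $\B^S$ by continuity. When $\F=\mathbb C$, it extends to a neighborhood of $\B^S$ by analytic continuation.

Let $\phi_i$ be an antiderivative of $\xi_i$, and use $u_i=\phi_i(s_i)$ as local coordinates. Take a small convex neighborhood in these coordinates, relative to the image of $\B^S$ when $\F=\mathbb R$. Integrating \eqref{eq:grad} along a segment gives
\begin{align}
f_j(u)-f_j(u')=\bar\mu_j\sum_ia_{ji}(u_i-u'_i),
\end{align}
where $\bar\mu_j$ is the average of $\mu_j$ on the segment. For a small enough neighborhood, $|\bar\mu_j|$ is bounded above and away from zero. Thus $f_j$ is a bi-Lipschitz function of $\sum_ia_{ji}u_i$ there, which is \eqref{eq:nomo}.

\section{MIMO Generic Network: Proof of Theorem~\ref{thm:mimo}}\label{sec:mimo}

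\subsection{Proof of Achievability}

Keep $M$ antennas at each node, and let $\m H_{ji}$ now denote the resulting $M\times M$ links at one channel use. Since $r_{ji}\ge M$, products with inner dimension $r_{ji}$ range over all $M\times M$ matrices. Hence the $4M^2$ entries are almost surely algebraically independent over $\mathbb Q$. So are the entries of
\begin{align}
\m E=\m H_{11}\m H_{21}^{-1}\m H_{22}\m H_{12}^{-1},
\end{align}
because $\m H_{22}$ is a rational function of $\m E$ and the other links. The discriminant of the characteristic polynomial of $\m E$ is a nonzero integer polynomial in its entries. So is $\det P(\m E)$ for each nonzero $P\in\mathbb Z[t]$. Thus $\m E=\m V\m D\m V^{-1}$ with $\m D$ diagonal and all its diagonal entries transcendental.

Tx-$i$ precodes with $\m H_{1i}^{-1}\m V$, up to a common constant that meets the power constraint. Rx-$1$ applies $\m V^{-1}$ and Rx-$2$ applies $\m V^{-1}\m H_{11}\m H_{21}^{-1}$. The effective outputs are $x_1+x_2$ and $x_1+\m Dx_2$, plus Gaussian noise of variance $O(\delta^2)$. These form $M$ parallel SISO networks, each with separation size $\kappa$ from $\m A$. The scheme of Section~\ref{sec:ach} needs only a tail bound on the noise, so correlation between the networks is harmless. Each achieves at least $1-1920/\kappa$.

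\subsection{Proof of Converse}

Fix $i$ and $j$, and condition on the source block and codeword of the other transmitter. The contribution of Tx-$i$ to $Y_j$ then determines $F_j$, whose conditional dimension is $\approx K$. That contribution lies in a fixed subspace of dimension $Nr_{ji}$. Hence $K/N\le r_{ji}$ for all $i,j$.

\section{Discussion}

Several questions remain. First, at finite $\kappa$ Theorem~\ref{thm:main} determines the loss only up to a factor depending on $R$ and $S$, and the constants have not been optimized. We do not know the exact value even for the targets $s_1+s_2$ and $s_1-s_2$ on a generic $2\times2$ channel.

Second, Theorem~\ref{thm:mimo} diagonalizes a single matrix $\m E$. Larger MIMO networks have several such matrices, which do not commute, and are not covered here.

Third, the schemes assume exact channel knowledge, and the SNR at which they become effective may be very large. Corollary~\ref{cor:precision} accounts for finite precision of the weights but not of the channel estimates.

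\section{Conclusion}

For single-antenna networks of any size, the DoF lost in computing a prescribed linear map is inversely proportional, up to constants, to the size of the smallest polynomial relation that distinguishes the map from the channel. For generic matrices the loss is given exactly by the two ranks. In particular, heterogeneous targets can yield strictly more AirComp DoF than a common sum, and the gain requires nonlinear codes.

\appendices

\section{Proof of the Dimension Bounds}\label{app:dim}

An integer vector with bounded second moment has bounded entropy. We use this in (a) and (d).

(a) The integer part of $U$ has entropy $O(1)$, and each unit cube meets $O(\delta^{-\beta n})$ quantization cells. If the density is $O(1)$, each cell has probability $O(\delta^{\beta n})$, which gives the lower bound.

(b) The image of one cell meets $O(1)$ cells. This statement is deterministic, so it holds uniformly under any conditioning. In particular, fixed invertible linear maps preserve dimensions. Also, a sum with a fixed number of terms may be replaced by the sum of the quantized terms.

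(c) By (b), we may assume that the variables take values in the quantization lattice. Then $H(U+V)\ge H(U+V|U)=H(V)$. Data processing gives $I(V;U+V+V')\le I(V;U+V)$, which is the bound on $U+V+V'$. The bound on $V+V'$ follows. Finally,
\begin{align*}
H(U+V)+H(U+V')\ge H(V-V')+H(U+V\,|\,V-V')\ge H(V-V')+H(U).
\end{align*}

(d) A bounded density ratio multiplies the MSE and the powers by at most a constant. Let $Y_j$ have $n$ real coordinates, and let $\Delta$ be independent and uniform on $[0,\delta)^n$. Given the sources, $(Y_j)_\delta+\Delta$ has density $\delta^{-n}$ on the cell containing $Y_j$. On that cell the actual noisy output has density at least $c_0\delta^{-n}$. Therefore
\begin{align}
\mathbb E\big\|F_j-\mathcal D_j\big((Y_j)_\delta+\Delta\big)\big\|^2=O(\delta^2).
\end{align}
Fix a value of $\Delta$ for which this bound holds. The resulting estimate $\hat F$ is a function of $(Y_j)_\delta$, and $((F_j)_\delta-\hat F_\delta)/\delta$ is an integer vector with bounded second moment. Hence $H((F_j)_\delta|(Y_j)_\delta)=O(1)$. The argument applies to any number of antennas.

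\section{Proof of the Growth Bound}\label{app:growth}

\emph{Outline.} We choose side information that minimizes the expansion of $Z$ under $\cL$. Minimality controls the expansion of every sum of independent copies, so $\cL$ can be iterated. A sufficiently high iterate contains enough copies of each monomial to absorb the dependent terms of $Z+P(T)Z'$. The number of terms in every sum below is independent of $\delta$.

Put $\lambda=1+2\eta$. For a random vector $U$ with side information $W$, define
\begin{align}
\Phi(U|W)=\dm{\cL U\,|\,W^{(1)},\ldots,W^{(d+3)}}-\lambda\dm{U|W},
\end{align}
where $\cL U$ is formed from independent copies $(U^{(l)},W^{(l)})$ of the pair. A \emph{signed monomial} is a matrix $C=\pm T_1^{k_1}\cdots T_d^{k_d}$ with $k_l\ge0$. It is invertible and satisfies $\cL(CU)=C\cL U$. Hence
\begin{align}\label{eq:inv}
\Phi(CU|W)\approx\Phi(U|W).
\end{align}

\emph{Step 1 (choice of side information).} Over all joint distributions of $Z$ with side information, $\Phi(Z|W)$ is bounded below by $-\lambda\dm Z$. Choose $W$ within $1/\Gamma$ of the infimum. Comparison with constant side information gives
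\begin{align}\label{eq:neg}
\Phi(Z|W)\lesssim-\eta\dm Z\le0.
\end{align}
Adding conditionally independent terms cannot reduce dimension, so also $\Phi(Z|W)\gtrsim-2\eta\dm{Z|W}$. It follows that $\dm{Z|W}\gtrsim\frac12\dm Z$.

\emph{Step 2 (independent sums).} Let $(U,W_U)$ and $(V,W_V)$ be independent pairs, and put $W^*=(W_U,W_V,(U+V)_\delta)$. The pairs $(U,V)$ and $(U+V,V)$ determine each other. The chain rule therefore gives
\begin{align}\label{eq:chain}
\dm{U+V|W_U,W_V}\approx\dm{U|W_U}+\dm{V|W_V}-\dm{V|W^*}.
\end{align}
Apply the same identity to $\cL U$ and $\cL V$, each with its $d+3$ copies of side information. The $d+3$ copies of $W^*$ contain this side information and determine $\cL U+\cL V$. The subtracted term is thus $\gtrsim$ the dimension of $\cL V$ given these copies of $W^*$. Subtracting $\lambda$ times \eqref{eq:chain}, we find
\begin{align}\label{eq:petridis}
\Phi(U+V|W_U,W_V)\lesssim\Phi(U|W_U)+\Phi(V|W_V)-\Phi(V|W^*).
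\end{align}

Suppose $(V,W_V)$ is distributed as $(CZ,W)$ for a signed monomial $C$. Then $W^*$ is side information for a copy of $Z$. By \eqref{eq:inv} and the choice of $W$, we have $\Phi(V|W_V)\lesssim\Phi(V|W^*)$. So, by \eqref{eq:petridis}, adding $V$ does not increase $\Phi$. By induction from \eqref{eq:neg}, every sum $\Sigma$ of independent copies of $Z$ with signed monomial coefficients satisfies $\Phi(\Sigma|\m W)\lesssim0$. Here and below, $\m W$ collects the side information of all copies in use.

The iterates $\Sigma_0=Z$ and $\Sigma_{k+1}=\cL\Sigma_k$ are sums of this kind. Thus
\begin{align}\label{eq:iterate}
\dm{\Sigma_k|\m W}\lesssim\lambda^k\dm{Z|W}.
\end{align}

\emph{Step 3 (dependent sums).} Let $D=\deg P\ge1$ and $\ell=\|P\|_1+1$. Write
\begin{align}
V=Z+P(T)Z'=V_1+\cdots+V_\ell,
\end{align}
where each $V_t$ is $Z$ or $Z'$ multiplied by a signed monomial of degree at most $D$. Set
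\begin{align}
k=D+1+\lceil\log_2(8\ell^2)\rceil\le D+7+2\log_2\|P\|_1\le2\sigma+6,
\end{align}
and form $\Sigma_k$ from copies independent of $(Z,W,Z',W')$.

The coefficients in $\Sigma_k$ are the products of all words of length $k$ in the $d+3$ letters $\m I,\m I,-\m I,T_1,\ldots,T_d$. Each signed monomial of degree at most $D$ occurs at least $2^{k-D-1}\ge8\ell^2$ times. Indeed, it can be formed with the first $D+1$ letters, and each later letter may be either copy of $\m I$. We can therefore choose disjoint subsums $G_1,\ldots,G_\ell$ of $\Sigma_k$, where $G_t$ has $8\ell$ terms with the same coefficient as $V_t$.

Replace every term by its quantization, as permitted by the proof of Lemma~\ref{lem:dim}(b). Given $\m W$, the terms of $\Sigma_k$ are independent of one another and of $\m V=(V_1,\ldots,V_\ell)$. Data processing and subadditivity give
\begin{align}
H(\Sigma_k+V|\m W)-H(\Sigma_k|\m W)&=I(\m V;\Sigma_k+V|\m W)\notag\\
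&\le H\big((G_t+V_t)_t\,|\,\m W\big)-\sum_tH(G_t|\m W)\notag\\
&\le\sum_tI(V_t;G_t+V_t|\m W).\label{eq:absorb}
\end{align}
Fix $t$. The $8\ell+1$ terms of $G_t+V_t$, paired with their side information, are i.i.d. Given $\m W$, each term has the same mutual information with the sum. The terms are conditionally independent, so these mutual informations add up to at most the entropy of the sum. Hence
\begin{align}
(8\ell+1)\,I(V_t;G_t+V_t|\m W)\le H(G_t+V_t|\m W)\le H(\Sigma_k|\m W).
\end{align}
The last inequality holds because $\Sigma_k$ contains a subsum of $8\ell+1\le8\ell^2$ terms with this coefficient. Substituting into \eqref{eq:absorb},
\begin{align}
H(V|\m W)\le H(\Sigma_k+V|\m W)\le\tfrac98H(\Sigma_k|\m W).
\end{align}
Finally, $H(V|\m W)=H(V|W,W')$ by independence. Together with \eqref{eq:iterate}, this proves \eqref{eq:growth}.

\end{document}
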